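\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\vf}{\varphi}
\newcommand{\Xan}{X^{\mathrm{an}}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}

\title[Fully Faithful Tropicalizations from Plane Curves]
{Fully Faithful Tropicalizations in Dimension 3 from Plane Tropical Curves}
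\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tropicalization of a curve is fully faithful if it is an isometric copy of the
associated extended skeleton. Gunn and Jell proved that every Mumford curve has a map to
$(\Proj^1)^3$ with this property. We give a short proof of their theorem.
Two rational functions map an extended skeleton to the plane, preserving lengths and
identifying only finitely many points, and a third function separates those points.
Apart from the basic structure of skeleta, we use only the slope formula and the
Riemann--Roch theorem.

\bigskip
\noindent
MSC: Primary: 14T20; Secondary: 14G22

\bigskip
\noindent
Keywords: Mumford curves, faithful tropicalization, Berkovich skeleta, plane tropical curves
\end{abstract}
\maketitle

\section{Introduction}

One way to embed a finite graph in $\R^3$ is to draw it in the plane with finitely many
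crossings and then add a height function. Very little is asked of the height: it has to
take different values at finitely many points. In this paper we apply this method to the
following question, which Gunn and Jell \cite{GJ} posed and answered affirmatively.

\begin{question}
Are three rational functions enough to tropicalize an arbitrary Mumford curve fully faithfully?
\end{question}

\subsection{Fully and totally faithful tropicalizations}
Let $X$ be a smooth projective curve over a complete, algebraically closed, non-trivially
valued non-Archimedean field. A map $\vf$ from $X$ to a toric variety determines a metric
graph $\Sigma(\vf)$ in the Berkovich space $\Xan$, the completed extended skeleton. It has
an infinite ray for each point that $\vf$ sends to the toric boundary. The tropicalization
is \emph{totally faithful} if it embeds $\Sigma(\vf)$ isometrically away from the ends of
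these rays, and \emph{fully faithful} if it also keeps the ends apart.

We give a new proof of the main theorem of \cite{GJ} and of its corollary.

\begin{alphatheorem}[Gunn--Jell]\label{ThmA}
Every smooth projective Mumford curve $X$ has rational functions $f_1,f_2,f_3$ for which
$(f_1,f_2,f_3)\colon X\to(\Proj^1)^3$ induces a fully faithful tropicalization.
\end{alphatheorem}

\begin{corollary*}
Such a curve has a morphism with totally faithful tropicalization to any given proper toric
threefold.
\end{corollary*}

The difficulty is that each function adds rays to the graph that has to be embedded.
Gunn and Jell design all three functions on one finite skeleton. They impose an interval
condition, eight numbered conditions and several distinctness requirements on their
parameters, and then prove injectivity in fifteen lemmas that compare the various kinds of
edges and rays.

We choose the functions in two stages. The first two send every vertex of a finite skeleton
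to the origin, and every edge to a scaled and sheared copy of one fixed quadrilateral.
Comparing slopes shows that the resulting plane curve, rays included, has only finitely
many crossings. The third function is chosen afterwards, on the \emph{extended} skeleton of
the first two. It separates the crossings and the ends at infinity in one step. Its own
rays are vertical and lie over distinct points that are not crossings, so they meet nothing.

Several ingredients come from earlier work. Baker and Rabinoff \cite[Section~8]{BR} embed a
fixed finite skeleton in $\R^3$ by means of a trapezoidal function on each edge,
edge-dependent multiples of these trapezoids, and a function that separates the vertices.
Gunn and Jell adapt these three devices, and we use them too. Cartwright, Dudzik,
Manjunath and Yao \cite{CDMY} immerse trivalent metric graphs in the plane by turning edges
into polygonal paths with balancing rays; there the algebraic curve is not prescribed.
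What we add is the two-stage argument and the quadrilateral, which treats vertices of all
valences alike and can be lifted to any Mumford curve.

To pass from the skeleton to the curve, Gunn and Jell quote Jell's lifting theorem
\cite[Theorem~3.2]{J}, which is obtained by way of the Jacobian. Lemma~\ref{lem:lift} is a
form of that theorem, and we prove it directly. It follows from Riemann--Roch and the
rigidity of break divisors supported inside edges. The latter is due to An, Baker,
Kuperberg and Shokrieh \cite[Lemma~3.5]{ABKS}, and we include the short argument.

The paper \cite{GJ} also shows how to make a given fully faithful tropicalization smooth by
adding coordinates. That is a separate result, which we do not revisit.

\subsection{Structure}
Section~\ref{sec:prelim} states the standard facts that we use.
In Section~\ref{sec:plane} we prove the lifting lemma and construct $f_1$ and $f_2$.
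In Section~\ref{sec:injective} we construct $f_3$, and in Section~\ref{sec:faithful} we
deduce Theorem~\ref{ThmA} and its corollary.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $K$, complete for a non-trivial non-Archimedean
absolute value. The group $\Lambda=\log|K^\times|$ is divisible and dense in $\R$.
Let $X$ be a smooth connected projective curve of genus $g$ over $K$. The points of type~I
in $\Xan$ are the points of $X(K)$.

\subsection{Skeleta}
By a \emph{skeleton} we mean a completed skeleton $\Sigma\subset\Xan$ in the sense of
\cite{BPR13}. This is a compact connected metric graph, and its points of type~I are leaves
at infinite distance. It is \emph{finite} if it has no such points. There is a deformation
retraction $\tau\colon\Xan\to\Sigma$, so all skeleta have the same first Betti number. The
curve $X$ is a \emph{Mumford curve} if this number is $g$. A \emph{graph model} of $\Sigma$
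is given by any non-empty finite vertex set that contains the points of valence other
than~$2$.

The following facts are in \cite[Sections~3--5]{BPR13}.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K:exist}
There is a finite skeleton with at least one edge. Every finite skeleton has a graph model
whose vertices are of type~II.
\item\label{K:points}
Points of type~II are dense in $\Sigma$. A path in $\Sigma$ that starts at a point of
type~II ends at a point of type~II if and only if its length lies in $\Lambda$.
\item\label{K:discs}
The components of $\Xan\setminus\Sigma$ are open discs. The map $\tau$ collapses each of
them to a point of type~II, and every point of type~II in $\Sigma$ is the image of
infinitely many of them.
\item\label{K:rays}
If $x_1',\dots,x_n'\in X(K)$ lie in different discs, then the rays
$(\tau(x_i'),x_i']$ are disjoint, and their union with $\Sigma$ is a skeleton.
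\end{enumerate}
A \emph{lift} of a point $x\in\Sigma$ of type~II is a point $x'\in X(K)$ with $\tau(x')=x$.
Lifts exist by \ref{K:discs}.

\subsection{Divisors and piecewise-linear functions}
A continuous function $F\colon\Sigma\to[-\infty,\infty]$ is \emph{piecewise linear} if it is
real-valued and affine with integer slope on the interior of each edge of some graph model.
The coefficient of $\divisor(F)$ at $x\in\Sigma$ is the sum of the slopes of $F$ in the
directions leaving $x$. This rule also applies at points of type~I. The divisors
$\divisor(F)$ are called \emph{principal}. They form a group, they have degree $0$, and
$\divisor(F)$ determines $F$ up to an additive constant.

\begin{theorem}[Slope formula, {\cite[Theorem~5.15]{BPR13}}]\label{thm:slope}
Let $f\in K(X)^\times$. The restriction of $\log|f|$ to a skeleton $\Sigma$ is piecewise
linear, with divisor $\tau_*\divisor(f)$. If $\Sigma$ contains the zeros and poles of $f$,
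then $\log|f|=\log|f|\circ\tau$ on $\Xan$.
\end{theorem}

The reference assumes throughout that $\Sigma$ contains the zeros and poles. The first
assertion for other skeleta follows by enlarging $\Sigma$ and summing over the fibers of
$\tau$. We will use one special case repeatedly: if the skeleton formed in \ref{K:rays}
contains the zeros and poles of $f$, then
\begin{equation}\label{eq:ray}
\log|f| \text{ has constant slope } -\ord_{x_i'}(f) \text{ along the ray towards } x_i'.
\end{equation}

\subsection{Fully faithful and totally faithful}\label{sec:def}
Let $Y$ be a toric variety with dense torus $\G_m^n$, and let $\vf\colon X\to Y$ be a
non-constant morphism given by $f_1,\dots,f_n\in K(X)^\times$. Away from the zeros and poles
of the $f_i$, the tropicalization map $\trop_\vf\colon\Xan\to\Trop(Y)$ is
$(\log|f_1|,\dots,\log|f_n|)$. For $Y=(\Proj^1)^n$ we have $\Trop(Y)=[-\infty,\infty]^n$,
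and this formula holds everywhere.

A point of $\Xan$ lies outside the \emph{completed extended skeleton} $\Sigma(\vf)$ exactly
when it has a neighborhood that is an open disc without zeros or poles of the $f_i$. By
\ref{K:discs}, a skeleton that contains these zeros and poles contains $\Sigma(\vf)$.

The \emph{direction} of $\trop_\vf$ on a segment where it is affine is its vector of slopes
in $\Z^n$. The map carries length to lattice length precisely when this vector is
primitive, that is, when its entries have greatest common divisor $1$. Thus $\trop_\vf$ is
\emph{totally faithful} if all its directions on $\Sigma(\vf)$ are primitive and it is
injective on $\Sigma(\vf)\setminus X(K)$. It is \emph{fully faithful} if, in addition, it
is injective on $\Sigma(\vf)$.

\section{Construction of a tropicalization in the plane}\label{sec:plane}

From now on $X$ is a Mumford curve. Each of the three functions comes from the following
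version of Jell's lifting theorem.

\begin{lemma}\label{lem:lift}
Let $\Sigma$ be a skeleton with a graph model, and let $b_e$ be a point of type~II in the
interior of each edge $e$. Let $D$ be a divisor on $X$ such that $\tau_*D-\sum_e b_e$ is
principal. Then there are lifts $b_e'$ of the $b_e$ such that $D-\sum_e b_e'$ is principal.
\end{lemma}

\begin{proof}
Take a spanning tree $T$, choose any lifts $b_e'$ for $e\in T$, and put
$B=\sum_{e\notin T}b_e$. Since $X$ is a Mumford curve, $B$ has degree $g$, and hence so does
$D-\sum_{e\in T}b_e'$. By Riemann--Roch, the latter divisor is linearly equivalent to an
effective divisor $A$. By the hypothesis and the slope formula,
\[
\tau_*A=B+\divisor(H)
\]
for a piecewise-linear function $H$. It suffices to show that $H$ is constant, for then the
$g$ points of $A$ are the remaining lifts.

Let $M$ be the set where $H$ attains its maximum. At $x\in M$ the outgoing slopes are
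non-positive integers, and their sum is at least $-B(x)$ because $\tau_*A$ is effective. So
they all vanish if $x\notin B$, and at least one of the two vanishes if $x\in B$. It follows
that $M\setminus B$ is non-empty, open and closed in $\Sigma\setminus B$. But
$\Sigma\setminus B$ is connected, being $T$ with half-open segments attached. Hence $H$ is
constant.
\end{proof}

\subsection{The piecewise-linear functions}
Let $\Gamma$ be a finite skeleton with at least one edge. Choose a graph model with vertices
of type~II and edges $e_1,\dots,e_m$ of lengths $5t_1,\dots,5t_m$ such that
\begin{equation}\label{eq:lengths}
\text{the $2m$ numbers } t_1,\dots,t_m,\,2t_1,\dots,2t_m \text{ are distinct.}
\end{equation}
To obtain one, start from a model as in \ref{K:exist} and cut its edges in two, one after
another, at points of type~II. At each cut only finitely many positions have to be avoided.

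Identify $e_j$ with $[0,5t_j]$, and let $v_j,a_j,b_j,c_j,w_j$ be the points at
$0$, $t_j$, $2t_j$, $3t_j$, $5t_j$. They are of type~II by \ref{K:points}. Let
$(F_j,G_j)\colon\Gamma\to\R^2$ be the map that sends these five points to $t_j$ times
\[
(0,0),\quad(1,0),\quad(2,1),\quad(2,2),\quad(0,0),
\]
is affine between them, and vanishes outside $e_j$. Up to the factor $t_j$, it runs once
around the quadrilateral in Figure~\ref{fig:model}. Its successive directions are $(1,0)$,
$(1,1)$, $(0,1)$, $(-1,-1)$, so
\begin{equation}\label{eq:div}
\divisor(F_j)=v_j-b_j-c_j+w_j,\qquad \divisor(G_j)=a_j-2c_j+w_j.
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
  \draw[very thick] (0,0) -- (1,0) -- (2,1) -- (2,2) -- cycle;
  \draw[->] (0,0) -- (-1.5,0) node[left] {$v'$};
  \draw[->] (1,0) -- (1,-1) node[below] {$a'$};
  \draw[->] (2,1) -- (3.4,1) node[right] {$b'$};
  \draw[->] (2,2) -- (2.5,3) node[right] {$c'$};
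  \draw[->] (0,0) -- (-1,-1) node[below left] {$w'$};
  \foreach \x/\y in {0/0,1/0,2/1,2/2} \fill (\x,\y) circle (1.8pt);
  \node[above left] at (0.1,0.05) {$v,w$};
  \node[below right] at (1,0) {$a$};
  \node[below right] at (2,1) {$b$};
  \node[right] at (2,2) {$c$};
\end{tikzpicture}
\caption{The image of one edge and its five rays, before scaling and shearing.}
\label{fig:model}
\end{figure}

\subsection{Lifting}
Choose lifts $v_j',c_j',w_j'$ for $j=1,\dots,m$ in $3m$ different discs of
$\Xan\setminus\Gamma$. In particular, a vertex of valence $d$ receives $d$ different lifts.
By \eqref{eq:div}, Lemma~\ref{lem:lift} applies to the points $b_j$ and the divisor
$\sum_j(v_j'-c_j'+w_j')$. It gives lifts $b_j'$ and a function $f_1$ with
\[
\divisor(f_1)=\sum_j P_j,\qquad\text{where } P_j=v_j'-b_j'-c_j'+w_j'.
\]
By \eqref{eq:div} again, the lemma applies to the points $a_j$ and the divisor
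$\sum_j(2c_j'-w_j'-3jP_j)$. It gives lifts $a_j'$ and a function $f_2$ with
\[
\divisor(f_2)=\sum_j\bigl(a_j'-2c_j'+w_j'+3jP_j\bigr).
\]
Scale $f_1$ and $f_2$ to have absolute value $1$ at $v_1$. By the slope formula,
\begin{equation}\label{eq:restriction}
\log|f_1|=\sum_jF_j\quad\text{and}\quad\log|f_2|=\sum_j(G_j+3jF_j)\quad\text{on }\Gamma.
\end{equation}

The $5m$ lifts lie in different discs, since each of the points $a_j$ and $b_j$ was lifted
only once. Let $\Sigma$ be the skeleton obtained by attaching the corresponding rays to
$\Gamma$. It contains the zeros and poles of $f_1$ and $f_2$. Put
\[
\Phi=(\log|f_1|,\log|f_2|)\colon\Xan\to[-\infty,\infty]^2.
\]

\begin{proposition}\label{prop:plane}
All directions of $\Phi$ on $\Sigma$ are primitive. Moreover, there is a finite set
$S\subset\Sigma$ such that any two distinct points of $\Sigma$ with the same image under
$\Phi$ both lie in $S$.
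\end{proposition}

\begin{table}[htbp]
\[
\begin{array}{c|c|c|c}
\text{Piece} & \text{Start } p & \text{Direction } u & \text{Line } p+\R u\\ \hline
{[v_j,a_j]}  & (0,0) & (1,0)   & y=0\\
{[a_j,b_j]}  & (1,0) & (1,1)   & y=x-1\\
{[b_j,c_j]}  & (2,1) & (0,1)   & x=2\\
{[c_j,w_j]}  & (2,2) & (-1,-1) & y=x\\ \hline
{[v_j,v_j')} & (0,0) & (-1,0)  & y=0\\
{[a_j,a_j')} & (1,0) & (0,-1)  & x=1\\
{[b_j,b_j')} & (2,1) & (1,0)   & y=1\\
{[c_j,c_j')} & (2,2) & (1,2)   & y=2x-2\\
{[w_j,w_j')} & (0,0) & (-1,-1) & y=x
\end{array}
\]
\caption{The nine pieces shown in Figure~\ref{fig:model}.}
\label{tab:pieces}
\end{table}

\begin{proof}
Apart from its points of type~I, the skeleton $\Sigma$ is the union of the pieces in
Table~\ref{tab:pieces} for $j=1,\dots,m$. By \eqref{eq:restriction} for the segments and
\eqref{eq:ray} for the rays, $\Phi$ sends the point at distance $\lambda$ along a piece to
\[
L_j(t_jp+\lambda u),\qquad\text{where } L_j(x,y)=(x,\,y+3jx).
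\]
Each $u$ is primitive and $L_j\in\mathrm{SL}_2(\Z)$. So all directions are primitive, and
$\Phi$ is injective on each piece.

We claim that the images of two different pieces share at most one point. For two pieces
with the same index $j$, this can be read off from the table: only two pairs lie on a common
line, and each of these pairs meets only at the origin. Pieces with different indices never
have collinear images. Indeed, the image of a piece with index $j$ either has slope $3j$,
$3j+1$ or $3j+2$, or it lies on one of the vertical lines $x=t_j$ and $x=2t_j$, and by
\eqref{eq:lengths} this determines $j$.

There are finitely many pieces, so only finitely many of their points are identified with
others. The points of type~I are finite in number and map outside $\R^2$. This gives the set $S$.
\end{proof}

\section{Injectivity}\label{sec:injective}

We keep $\Sigma$, $\Phi$ and $S$ from Proposition~\ref{prop:plane}. In this section, $\tau$
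and all lifts refer to $\Sigma$ rather than $\Gamma$.

\begin{proposition}\label{prop:space}
There are a function $f_3\in K(X)^\times$ and a skeleton $\Sigma'\supset\Sigma$ containing
its zeros and poles such that $\Psi=(\Phi,\log|f_3|)$ is injective on $\Sigma'$ and all its
directions on $\Sigma'$ are primitive.
\end{proposition}

\begin{proof}
Add to $S$ the endpoints of all pieces, including those of type~I. Then $S$ is the vertex
set of a graph model of $\Sigma$ without loops. Choose an injective map
$r\colon S\to\Lambda$ such that $\max r-\min r$ is less than the length of every edge.

Let $e$ be an edge, finite or infinite, with endpoints $v,w$ labeled so that $r(v)<r(w)$.
By \ref{K:points}, the interior of $e$ contains a segment $[p_e,q_e]$ of length $r(w)-r(v)$
with endpoints of type~II, where $p_e$ is on the side of $v$. Define $H$ on $e$ to equal
$r(v)$ up to $p_e$, to increase with slope $1$ from $p_e$ to $q_e$, and to equal $r(w)$
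afterwards. This defines a piecewise-linear function on $\Sigma$ with
\[
H|_S=r\qquad\text{and}\qquad\divisor(H)=\sum_e(p_e-q_e).
\]
Choose any lifts $p_e'$. Lemma~\ref{lem:lift} gives lifts $q_e'$ and a function $f_3$ with
$\divisor(f_3)=\sum_e(p_e'-q_e')$. On $\Sigma$ the function $\log|f_3|$ differs from $H$ by
a constant, so it is injective on $S$.

Let $\Sigma'$ be the union of $\Sigma$ with the rays $[p_e,p_e']$ and $[q_e,q_e']$. These
rays are attached at distinct points of $\Sigma\setminus S$. The slope formula gives
$\Phi=\Phi\circ\tau$, so by \eqref{eq:ray} the direction of $\Psi$ along each new ray is
$(0,0,\pm1)$. On $\Sigma$, the first two entries of every direction are already coprime.
Hence all directions are primitive.

Suppose that $x,y\in\Sigma'$ satisfy $\Psi(x)=\Psi(y)$. Then
$\Phi(\tau(x))=\Phi(\tau(y))$. If $\tau(x)\neq\tau(y)$, both of these points lie in $S$. No
new ray is attached there, so $x$ and $y$ are themselves distinct points of $S$. This is
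impossible, as $\log|f_3|$ is injective on $S$. So $x$ and $y$ lie in one fiber of
$\tau|_{\Sigma'}$. That fiber is either a point or a new ray, and $\log|f_3|$ is injective
on each new ray, including its end. Therefore $x=y$.
\end{proof}

\section{Full and total faithfulness}\label{sec:faithful}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $\vf=(f_1,f_2,f_3)\colon X\to(\Proj^1)^3$, so that $\trop_\vf=\Psi$. The skeleton
$\Sigma'$ contains the zeros and poles of all three functions, and hence contains
$\Sigma(\vf)$. By Proposition~\ref{prop:space}, $\trop_\vf$ is injective on $\Sigma(\vf)$
and has primitive directions there. It is therefore fully faithful.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $Y$ be a proper toric threefold with dense torus $\G_m^3$. Since $X$ is a smooth curve
and $Y$ is proper, $(f_1,f_2,f_3)$ extends to a morphism $\vf\colon X\to Y$. Neither
$\Sigma(\vf)\setminus X(K)$ nor the restriction of $\trop_\vf$ to it depends on $Y$. So
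total faithfulness follows from the case $Y=(\Proj^1)^3$.
\end{proof}

\begin{note}
The hypothesis that $X$ is a Mumford curve was used only once, for the degree count in
Lemma~\ref{lem:lift}.
\end{note}

\end{document}
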